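# How Many Variables Must a Sparse Regression Estimator Examine at Once?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marginal screening examines one explanatory variable at a time, and it needs about $2(k+\sigma^2)\log(p/k)$ observations to find $k$ unit signals among $p$ Gaussian regressors. Exhaustive search examines $k$ variables at a time and needs fewer. We determine the trade-off between these extremes. An estimator has column degree $D$ if each coordinate is a sum of arbitrary functions of the response and at most $D$ columns of the design. When $D$ is a fixed fraction of $k$, the critical sample size is

$$
n_D=\frac{2D\log(p/k)}{\log\frac{k+\sigma^2}{k+\sigma^2-D}} .
$$

Below $(1-\varepsilon)n_D$, no estimator of column degree $D$ does asymptotically better than zero. This holds for all growing $k=o(p)$, even without noise. Above $(1+\varepsilon)n_D$, an explicit estimator of column degree $D$ has vanishing relative error when $k=p^{o(1)}$. In that regime we thus obtain the required degree, with its leading constant, throughout the conjectured hard phase.

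As a byproduct, we show that in the same regime the required degree of a polynomial in the design is of exact order $k\log p$.

## 1 Introduction

Consider the linear model

$$
y=X\beta+\sigma z,
$$

where $X\in\mathbb R^{n\times p}$ and $z\in\mathbb R^n$ have independent standard normal entries and $\beta$ is the indicator of a random set $S$ of $k$ variables. Write $K=k+\sigma^2$ and $L=\log(p/k)$.

Two sample sizes organize what is known. Thresholding the marginal correlations finds almost all of $S$ once $n$ exceeds $2KL$ (see Genovese et al., 2012; Bandeira et al., 2022). Exhaustive search succeeds once $n$ exceeds $2kL/\log(1+k/\sigma^2)$, and below that size recovery is impossible (Gamarnik and Zadik, 2022; Reeves et al., 2019, under some restrictions on $k$ and $\sigma$). Recovery between the two sizes is conjectured to be computationally hard.

The first procedure uses the columns of $X$ one at a time and the second uses them $k$ at a time. How many columns must be used together at a given sample size between the two? Does this number jump to $k$ as soon as marginal screening fails, or does it rise gradually? This is an instance of the problem of finding the *degree complexity* of a task inside its hard phase (Wein, 2025).

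Earlier work gives evidence for the hard phase without answering this question. Gamarnik and Zadik (2022) find an overlap gap when $n$ is a small multiple of $k\log p$. Bandeira et al. (2022) show, in part of the hard phase, that polynomials of degree $o(k)$ cannot distinguish the model from independent data. Arpino and Venkataramanan (2023) give bounds for this testing problem at all noise levels. In spiked matrix models, the required degree has been located up to constant or logarithmic factors (Ding et al., 2019; Sohn and Wein, 2025), and estimation lower bounds now reach degrees $o(n)$ (Fu et al., 2026). None of these results identifies the leading constant of the degree.

We show that estimators built from $D$ columns at a time undergo a transition at

$$
\frac n2\log\frac{K}{K-D}=D\log\frac pk . \tag{1}
$$

The formal statements are Theorems 1 and 2 in §2. As $D/k\to0$, equation (1) gives the threshold of marginal screening, and at $D=k$ it gives that of exhaustive search. The two classical thresholds are therefore the ends of one continuous curve. Without noise, for example, saving a tenth of the observations needed by marginal screening requires examining about $0.19k$ variables at once.

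Our starting point is an idea of Su (2018), who explained why forward stepwise, the lasso and least angle regression select a spurious variable early. He conditions on the response, which makes the marginal correlations of the signal variables equicorrelated normals, and observes that signals not yet fitted act as noise. We apply this conditioning to whole groups of columns. A group of $D$ signal variables faces noise of variance $K-D$, which produces the left side of (1). The main work is to show that no sum of functions of such groups can do better.

Several tools in that step come from earlier work. The reduction to cumulants through Jensen's inequality is due to Schramm and Wein (2022), and we use it in the dual form of Sohn and Wein (2025). Conditioning to sharpen cumulant bounds appears in Even et al. (2025) and Li (2026). Truncating a likelihood ratio is standard, and Reeves et al. (2019) use it in this model. The tree identity is that of Penrose (1967). Our addition is a way to join cumulants on small sets of columns with truncated likelihoods on large ones, with no loss in the constant.

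## 2 Understanding the Trade-off

### 2.1 Predicting the required degree

Asymptotic statements refer to a sequence of problems. We write $\rho=k/p$.

**Assumption 1.** The set $S$ is uniform among the $k$-subsets of $\{1,\dots,p\}$, and $X,z,S$ are independent. Moreover,

$$
k\to\infty,\qquad p/k\to\infty,\qquad \sigma^2/k\to s\in[0,\infty),\qquad n/(kL)\to R\in(0,\infty).
$$

A function of $(X,y)$ has *column degree* at most $D$ if it is a sum of square-integrable functions $f_U(X_U,y)$ over sets $U$ of at most $D$ columns. This is the coordinate degree of Hopkins (2018) and Kunisky (2024), with columns as coordinates and no restriction on the use of $y$. Every polynomial of degree $D$ qualifies. Marginal thresholding has column degree one.

Let $\mathrm{Err}_D$ be the infimum of $\mathbb E\|\widehat\beta-\beta\|^2/k$ over estimators whose coordinates have column degree at most $D$. The zero estimator has error one. By symmetry,

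$$
\mathrm{Err}_D=\inf_f\frac{\mathbb E(f-\beta_1)^2}{\rho}=1-\sup_f\frac{(\mathbb E\beta_1f)^2}{\rho\,\mathbb Ef^2}, \tag{2}
$$

where $f$ ranges over functions of column degree at most $D$. For $0<\alpha<1$, put

$$
R_\alpha=\frac{2\alpha}{\log\frac{1+s}{1+s-\alpha}} .
$$

This function decreases continuously from $R_0=2(1+s)$ to $R_1=2/\log(1+1/s)$, where $R_1=0$ if $s=0$.

**Theorem 1.** *Under Assumption 1, let $D/k\to\alpha\in(0,1)$. If $R<R_\alpha$, then $\mathrm{Err}_D\to1$.*

The constant $R_\alpha$ cannot be improved.

**Theorem 2.** *Under Assumption 1, let $D/k\to\alpha\in(0,1)$. If $R>R_\alpha$, there is $\theta=\theta(R,s,\alpha)>0$ such that $\mathrm{Err}_D\to0$ whenever $k\le p^\theta$.*

Since $\mathrm{Err}_D$ is nonincreasing in $D$, the two theorems combine as follows.

**Corollary 1.** *Under Assumption 1, suppose that $\log k=o(\log p)$ and $R_1<R<R_0$. Let $\alpha^*$ solve $R_{\alpha^*}=R$. For every fixed $\varepsilon>0$,*

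$$
\mathrm{Err}_D\to1\ \text{ if }D\le(\alpha^*-\varepsilon)k,\qquad \mathrm{Err}_D\to0\ \text{ if }D\ge(\alpha^*+\varepsilon)k .
$$

Theorem 1 covers every sparsity $k=o(p)$, whereas Theorem 2 does not. For larger $k$ we prove the weaker statement that $D$ columns can certify their own relevance above the same curve.

**Proposition 1.** *Under Assumption 1, let $D/k\to\alpha\in(0,1)$ and $R>R_\alpha$. There is a test depending only on $(X_U,y)$ with the following property. With probability tending to one, it accepts every $D$-subset $U$ of $S$ and rejects every $D$-set containing at least $k/\sqrt L$ spurious variables.*

### 2.2 Polynomial estimators

Let $\mathrm{Err}^{\rm poly}_d$ be defined as in (2), with $f$ ranging over square-integrable polynomials of degree at most $d$ in $X$. Their coefficients may be arbitrary functions of $y$. Theorem 1 rules out polynomial degrees up to a multiple of $k$, but the true order is larger.

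**Theorem 3.** *Suppose Assumption 1 holds.*

*(a) If $R<R_0$, there is $c_0>0$ such that $\mathrm{Err}^{\rm poly}_d\to1$ for $d\le c_0kL$.*

*(b) If $R>R_1$, there are $\theta,C_0>0$ such that $\mathrm{Err}^{\rm poly}_d\to0$ for $k\le p^\theta$ and $d\ge C_0kL$.*

For $k=p^{o(1)}$, the required polynomial degree in the hard phase is thus of order $k\log p$. This is also the order of the logarithm of the number of candidate supports.

### 2.3 Heuristics and insights

The discussion here is informal. The proofs are in the Appendix.

Subtracting $m$ signal columns from $y$ lowers its variance from $K$ to $K-m$. These columns therefore carry a log-likelihood ratio of about $\frac n2\log\frac K{K-m}$. The prior probability that $m$ given columns are all signals is about $e^{-mL}$, so the group stands out only if

$$
\frac n2\log\frac K{K-m}>mL .
$$

For $m=1$ this is the condition $n>2KL$ of marginal screening. The left side is convex in $m$, since each fitted signal removes noise for the others. Among groups of size at most $D$ the largest is therefore best, which gives (1).

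This count does not prove Theorem 1, because an estimator can add many individually weak terms. Nor can we replace the law of the data by that of independent data: the two can be efficiently distinguishable inside the hard phase (Bandeira et al., 2022).

Instead, we solve a convolution equation over sets of columns, whose solution bounds the correlation in (2). On sets of size at most $ck$, with $c$ small, the solution is a cumulant and is bounded by counting trees. On larger sets, the count above leaves a margin of $e^{-\Omega(kL)}$. We show that inverting the contribution of the small sets costs only $e^{O(k)}$. Since $L\to\infty$, the margin absorbs this cost.

## 3 Illustrations

Table 1 evaluates the curve without noise and with noise as strong as the signal.

*Table 1. The critical ratio $R_\alpha$ of $n$ to $k\log(p/k)$.*

| $\alpha=D/k$ | 0 | 0.1 | 0.25 | 0.5 | 0.75 | 0.9 | 1 |
|---|---|---|---|---|---|---|---|
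| $s=0$ | 2 | 1.90 | 1.74 | 1.44 | 1.08 | 0.78 | 0 |
| $s=1$ | 4 | 3.90 | 3.74 | 3.48 | 3.19 | 3.01 | 2.89 |

Near the marginal threshold, $R=(1-\varepsilon)R_0$ gives $\alpha^*=2(1+s)\varepsilon+O(\varepsilon^2)$. Without noise, halving the sample size of marginal screening requires $\alpha^*\approx0.80$.

## 4 Discussion

Inside the hard phase, the number of variables that must be examined together rises continuously from a vanishing fraction of $k$ to $k$ itself. The curve is set by how much noise the unexamined signals create.

Two limits of these results should be kept in mind. First, the lower bounds concern a class of estimators and are not bounds on running time. Without noise, for instance, lattice reduction escapes them (Zadik and Gamarnik, 2018).

Second, we have not proved Theorem 2 for all $k=o(p)$. Proposition 1 supplies the required test, but we cannot yet normalize the number of accepted sets when $k$ is a large power of $p$. This extension remains open, as does the leading constant in Theorem 3.

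## Appendix A: Proofs

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$, and let $(x)_v=x(x-1)\cdots(x-v+1)$. Put $\Gamma_K=I-\mathbf 1\mathbf 1^\top/K$, with size given by the context. Inequalities are asserted for all sufficiently large problems in the sequence.

### A.1 Theorem 1

Write $R=(1-4\varepsilon)R_\alpha$, so that $R\le(1-4\varepsilon)R_0$. We first set up the conditioning and state three lemmas. They are proved after the theorem.

**Conditioning on the response.** List the signal columns in uniformly random order as $\xi_1,\dots,\xi_k$, and let $\pi(i)$ be the position of $\xi_i$ in $X$. Then $\pi$ is a uniform injection, independent of $(\xi,y)$. Given $y$, the $\xi_i$ are jointly Gaussian with means $y/K$ and covariance $\Gamma_K\otimes I_n$.

Rotate all columns, by a rotation depending on $y$, so that $y=\|y\|e_1$. This preserves our classes of estimators and the law of the spurious columns. Set

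$$
\mu=\sqrt{n/K},\qquad \eta=L^{-1/4},\qquad \Delta=\operatorname{diag}(\sqrt\eta,1,\dots,1).
$$

On an enlarged probability space we can write

$$
\xi_i=\left(\|y\|/K+\sqrt{1-\eta}\,A_i\right)e_1+\Delta\omega_i ,
$$

where $y$, $A\sim\mathcal N(0,\Gamma_K)$ and $\omega\sim\mathcal N(0,\Gamma_K\otimes I_n)$ are independent.

Let $O=\{i:|A_i|>L^{1/4}\}$, and call the other labels *regular*. We condition on

$$
\mathcal I=\big(y,\ A,\ (\omega_i,\pi(i))_{i\in O}\big).
$$

Put $k'=k-|O|$, $K'=K-|O|$ and $p'=p-|O|$. Given $\mathcal I$, the regular columns occupy uniformly random positions among the $p'$ unrevealed ones. Their standardized versions $\widetilde\xi_i=\Delta^{-1}(\xi_i-\mu e_1)$ are Gaussian, with covariance $\Gamma_{K'}\otimes I_n$ and means

$$
b_i=\eta^{-1/2}\left(\|y\|/K-\mu+\sqrt{1-\eta}\,A_i\right)e_1-\frac1{K'}\sum_{l\in O}\omega_l .
$$

Let $B\in\mathbb R^n$ be the coordinatewise maximum of $|b_i|$ over regular labels. We have

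$$
\mathbb E|O|\le2ke^{-\sqrt L/2},\qquad \|y\|/K-\mu=o_{\mathbb P}(1),\qquad \mathbb E\Big[\big\|\textstyle\sum_{l\in O}\omega_l\big\|^2\,\Big|\,A\Big]\le n|O| .
$$

Also $\eta^{-1/2}L^{1/4}=L^{3/8}$. Hence, with probability tending to one,

$$
|O|\le k/L,\qquad \|B\|^2\le L^{4/5}. \tag{3}
$$

Let $\mathcal B$ be the event that (3) fails or position 1 is revealed. Since (3) does not involve $\pi$,

$$
\mathbb P(\beta_1=1,\mathcal B)\le\rho\,\mathbb P(\text{(3) fails})+\mathbb E|O|/p=o(\rho).
$$

By (2) and the Cauchy–Schwarz inequality, it is enough to prove that

$$
\mathbb E[\beta_1f\mid\mathcal I]^2\le o(\rho)\,\mathbb E[f^2\mid\mathcal I] \tag{4}
$$

uniformly in $f$ and in $\mathcal I$ outside $\mathcal B$.

We fix such an $\mathcal I$ and drop it from the notation. The law of any set of columns is now a finite mixture of Gaussians, so polynomials are dense in its $L^2$ space. We may therefore take each summand of $f$ to be a polynomial in at most $D$ unrevealed columns.

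Let $\nu=\mathcal N(\mu e_1,\Delta^2)$. Then

$$
\Lambda:=\sup\frac{d\nu}{d\gamma}=\eta^{-1/2}e^{\mu^2/(2(1-\eta))}=e^{\mu^2/2+o(L)},\qquad \rho\Lambda\le e^{-(4\varepsilon-o(1))L}. \tag{5}
$$

**Families.** Fix an integer $N\le kL$. For Theorem 1 we take $N=D+1$. A *family* $a$ assigns a function $a_U\in L^2(\gamma^U)$ to each set $U$ of at most $N$ unrevealed positions. Families form a commutative algebra under

$$
(a*b)_U=\sum_{V\subseteq U}a_V\,b_{U\setminus V}.
$$

Let $\dot a$ agree with $a$ on sets containing position 1 and vanish on all others.

If $a_\emptyset=0$, define $\exp(a)_U$ as the sum, over partitions of $U$, of the product of $a$ over the blocks. Then $\exp(-a)$ is the inverse of $\exp(a)$. Separating the block that contains position 1 shows that $\dot a*\exp(a)$ is the restriction of $\exp(a)$ to sets containing 1.

Put $[a]_u=\rho^{u/2}\max_{|U|=u}\|a_U\|$ and

$$
\|a\|_\circ^2=\sum_{v=1}^N\frac{4^vk^{v-1}}{(v-1)!}[a]_v^2,\qquad \|a\|_*=\sum_{u=0}^N\frac{(8L)^{u/2}k^u}{u!}[a]_u .
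$$

The factors in a convolution depend on disjoint columns, so $[a*b]_u\le\sum_v\binom uv[a]_v[b]_{u-v}$. Also $v\cdot v!\le(2kL)^v$ for $v\le N$. These two facts give

$$
\|a*b\|_*\le\|a\|_*\|b\|_*,\qquad \|a\|_\circ\le\|a\|_* . \tag{6}
$$

Let $\mathcal E$ be an event determined by the values of the regular columns. We say that a family $Z$ *represents* $\mathcal E$ if, for all $U$ and all polynomials $g$,

$$
\langle Z_U,g\rangle=k'^{-|U|}\sum_I\mathbb E\big[g(\xi_I)\mathbf 1_{\mathcal E}\big]. \tag{7}
$$

Here $I=(i_j)_{j\in U}$ runs over tuples of distinct regular labels.

For $|I|<K'$, let $\ell_I$ be the density of $\widetilde\xi_I$ with respect to the standard Gaussian measure. Up to standardization, $\ell_I$ is also the density of $\xi_I$ with respect to $\nu^{|I|}$. It is square integrable, so for $N=D+1$ every $\mathcal E$ is represented by a sum of densities. Write $Z^\circ$ for this family when $\mathcal E$ is the sure event.

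**Lemma 1.** *Suppose that $Z$ represents $\mathcal E$, that $h=\dot h$, and that $h*Z=\dot Z$. Then every polynomial $f$ of column degree less than $N$ satisfies*

$$
\mathbb E[\beta_1f\mathbf 1_{\mathcal E}]^2\le\rho\,\|h\|_\circ^2\,\mathbb Ef^2 .
$$

*If $f$ has total degree at most $d$, then (7) is needed only for $g$ of degree at most $d$.*

Let $c=\min\{1/10,\varepsilon/(64R)\}$ and $M=\lfloor ck\rfloor$. By (3),

$$
m/K'\le1/5,\qquad nm/K'^2\le\varepsilon L/8\qquad\text{for }m\le M. \tag{8}
$$

Let $\varphi$ be the unique family, supported on sets of sizes $1,\dots,M$, such that $\exp(\varphi)_U=Z^\circ_U$ whenever $|U|\le M$.

**Lemma 2.** *If $R\le(1-4\varepsilon)R_0$, then for $1\le m\le M$ and $0\le u\le N$,*

$$
[\varphi]_m^2\le(m/k)^{m-1}e^{-3\varepsilon mL},\qquad [\exp(\pm\varphi)]_u^2\le e^{-3\varepsilon uL}.
$$

**Lemma 3.** *Let $R=(1-4\varepsilon)R_\alpha$ and $N=D+1$. There are a constant $c'>0$ and an event $\mathcal E$ with $\mathbb P(\mathcal E)\to1$ whose family $Z$ satisfies*

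$$
[Z-\exp(\varphi)]_u^2\le e^{-c'(k+u)L}\qquad(0\le u\le N). \tag{9}
$$

**Proof of Theorem 1.** Put $r=Z-\exp(\varphi)$. By Lemmas 2 and 3, and because $L\to\infty$,

$$
\|\varphi\|_*\le e^k,\qquad \|\exp(\pm\varphi)\|_*\le e^k,\qquad \|r\|_*\le e^{k-c'kL/2}.
$$

We have $Z=\exp(\varphi)*(1+\exp(-\varphi)*r)$. By (6), a Neumann series shows that $Z$ is invertible and $\|Z^{-1}\|_*\le2e^k$.

Set $h=\dot Z*Z^{-1}$, which satisfies the hypotheses of Lemma 1. The identity for the block containing position 1 gives

$$
h-\dot\varphi=(\dot r-\dot\varphi*r)*Z^{-1}.
$$

Therefore $\|h-\dot\varphi\|_\circ\le2e^k(1+e^k)\|r\|_*\to0$. Moreover, $v^{v-1}/(v-1)!\le e^v$, so Lemma 2 gives

$$
\|\dot\varphi\|_\circ^2\le\sum_{v\ge1}\left(4e^{1-3\varepsilon L}\right)^v\to0 .
$$

Lemma 1 now yields $\mathbb E[\beta_1f\mathbf 1_{\mathcal E}]^2\le o(\rho)\,\mathbb Ef^2$. Since $\mathcal E$ is independent of the positions,

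$$
\mathbb E[\beta_1f\mathbf 1_{\mathcal E^c}]^2\le(k'/p')\,\mathbb P(\mathcal E^c)\,\mathbb Ef^2=o(\rho)\,\mathbb Ef^2 .
$$

This proves (4). ∎

It remains to prove the three lemmas.

**Proof of Lemma 1.** Use the Hoeffding decomposition under $\gamma$ in all columns except the first. This gives $f=\sum_{U\ni1,\,|U|\le N}f_U$, where $f_U$ has $\gamma$-mean zero in each $x_j$ with $j\in U\setminus\{1\}$.

The probability that $w$ given positions receive prescribed regular labels, while $v$ other given positions are spurious, is $(p'-k')_v/(p')_{v+w}$. A spurious column in $U\setminus\{1\}$ makes the mean of $f_U$ vanish. Hence, with $u=|U|$,

$$
\mathbb E[\beta_1f\mathbf 1_{\mathcal E}]=\sum_{U\ni1}\frac{k'^u}{(p')_u}\langle Z_U,f_U\rangle . \tag{10}
$$

Generate the unrevealed columns from an independent standard Gaussian matrix $G$ by overwriting the signal positions. Let

$$
F(G)=\mathbb E[f(X)(1-\beta_1)\mathbf 1_{\mathcal E}\mid G].
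$$

Then $F=\sum_{V\ni1}F_V$, where

$$
F_V=(p'-k')_v\sum_{W\cap V=\emptyset}\frac{k'^w}{(p')_{v+w}}\int Z_W\,f_{V\cup W}\,d\gamma^W,\qquad v=|V|,\ w=|W| .
$$

Each $F_V$ has mean zero in every column of $V\setminus\{1\}$. The $F_V$ are therefore orthogonal, and Jensen's inequality gives $\sum_V\|F_V\|^2\le\mathbb Ef^2$.

Since $h*Z=\dot Z$, the right side of (10) equals

$$
\sum_{V\ni1}\frac{k'^v}{(p'-k')_v}\langle h_V,F_V\rangle .
$$

We have $(p'-k')_v\ge(p/2)^v$, because $kL=o(p)$. At most $p^{v-1}/(v-1)!$ sets of size $v$ contain position 1. Thus

$$
\sum_{V\ni1}\frac{k'^{2v}}{(p'-k')_v^2}\|h_V\|^2\le\rho\,\|h\|_\circ^2 ,
$$

and the Cauchy–Schwarz inequality completes the proof. If $f$ has degree at most $d$, so does every polynomial to which we applied (7). ∎

**Proof of Lemma 2.** We can write

$$
Z^\circ_U(x)=\prod_{j\in U}\frac{d\nu}{d\gamma}(x_j)\cdot\widetilde Z_U(\widetilde x),\qquad \widetilde Z_U=k'^{-|U|}\sum_I\ell_I,\qquad \widetilde x_j=\Delta^{-1}(x_j-\mu e_1).
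$$

The product factor passes through convolutions. So $\varphi$ and $\exp(\pm\varphi)$ have the same form, with standardized parts $\widetilde\varphi$ and $\exp(\pm\widetilde\varphi)$. For any family of this form,

$$
[a]_u^2\le(\rho\Lambda)^u\max_{|U|=u}\|\widetilde a_U\|^2 . \tag{11}
$$

We compute these norms through the transform

$$
\widehat g(\zeta)=\int g(x)\,e^{\langle\zeta,x\rangle-\langle\zeta,\zeta\rangle/2}\,d\gamma^U(x),
$$

where $\langle\cdot,\cdot\rangle$ is bilinear. If $\widehat g=\sum_\lambda c_\lambda\zeta^\lambda$, then $\|g\|^2=\sum_\lambda\lambda!\,c_\lambda^2$. This is also the mean of $|\widehat g|^2$ at a standard complex Gaussian point (Bargmann, 1961), and we denote it by $\|\widehat g\|^2$.

Write $P\ll Q$ if each coefficient of $P$ is bounded in absolute value by the corresponding coefficient of $Q$. This implies $\|P\|\le\|Q\|$. For one variable, real $a$ and $|\tau|<1$, a Gaussian integral gives

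$$
\big\|e^{a\zeta+\tau\zeta^2/2}\big\|^2=(1-\tau^2)^{-1/2}e^{a^2/(1-\tau)}. \tag{12}
$$

Let $\zeta_V=\sum_{j\in V}\zeta_j$ and $m=|V|$. Applying (12) to the coordinates of $\zeta_V/\sqrt m$ gives, for $0\le\tau\le1/2$,

$$
\Big\|\exp\Big(\langle B,\zeta_V\rangle+\frac{\tau}{2m}\langle\zeta_V,\zeta_V\rangle\Big)\Big\|^2\le\exp\big(n\tau^2+2m\|B\|^2\big). \tag{13}
$$

Let $(\iota_j)$ be independent uniform regular labels, and put $u_{jl}=\langle\zeta_j,\zeta_l\rangle/K'$. The transform of $\widetilde Z_U$ is

$$
\mathbb E_\iota\prod_{j\in U}e^{\langle b_{\iota_j},\zeta_j\rangle-u_{jj}/2}\prod_{j<l}(1+q_{jl}),\qquad 1+q_{jl}=\mathbf 1\{\iota_j\ne\iota_l\}e^{-u_{jl}} .
$$

Expand the last product over graphs and separate their components. This shows that the transform of $\widetilde\varphi_V$ is the same expression, with $\prod(1+q_{jl})$ replaced by the sum of $\prod_{e\in H}q_e$ over connected graphs $H$ on $V$.

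Order the edges and group the graphs by their minimum spanning tree $T$. The graphs in one group are those between $T$ and $T\cup E(T)$, for some edge set $E(T)$ disjoint from $T$. The connected sum therefore equals

$$
\sum_T\prod_{e\in T}q_e\prod_{e\in E(T)}(1+q_e),
$$

which is Penrose's identity. Now

$$
1+q_{jl}\ll e^{u_{jl}},\qquad q_{jl}\ll\big(\mathbf 1\{\iota_j=\iota_l\}+u_{jl}\big)e^{u_{jl}} .
$$

Along the edges of a tree, the label coincidences are independent and have probability $1/k'$. Hence the transform of $\widetilde\varphi_V$ is dominated by

$$
P_V=\exp\Big(\langle B,\zeta_V\rangle+\frac{\langle\zeta_V,\zeta_V\rangle}{2K'}\Big)\sum_T\prod_{jl\in T}\Big(\frac1{k'}+u_{jl}\Big).
$$

*The first bound.* Every tree has $m-1$ edges. So, for any $t>0$,

$$
\sum_T\prod_{jl\in T}\Big(\frac1{k'}+u_{jl}\Big)\ll t^{1-m}\prod_{j<l}\Big(1+\frac t{k'}+tu_{jl}\Big)\ll t^{1-m}\exp\Big(\frac{tm^2}{2k'}+\frac{t\langle\zeta_V,\zeta_V\rangle}{2K'}\Big).
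$$

Take $t=K'/\sqrt{nm}$ and apply (13) with $\tau=m/K'+\sqrt{m/n}$. By (8) we have $\tau\le1/2$ and $n\tau^2\le\varepsilon mL/4+2m$. Also $tm^2/k'=O(m)$. Using (3), we obtain

$$
\|P_V\|^2\le(nm/K'^2)^{m-1}e^{\varepsilon mL/4+o(mL)} .
$$

Since $n/K'^2=O(L/k)$, the first bound follows from (5) and (11).

*The second bound.* For a set $J$ of size $m\le M$, let $Q_J$ be the sum over partitions of $J$ of $\prod_VP_V$. The trees on the blocks form a forest on $J$. Bounding the sum over forests by the sum over all graphs gives

$$
Q_J\ll\exp\Big(\frac{m^2}{2k'}+\langle B,\zeta_J\rangle+\frac{\langle\zeta_J,\zeta_J\rangle}{K'}\Big).
$$

By (8) and (13), with $\tau=2m/K'$, we get $\|Q_J\|^2\le e^{\varepsilon mL/2+o(mL)}$.

Now let $|U|=u$. Only partitions with blocks of size at most $M$ contribute to $\exp(\pm\widetilde\varphi)_U$. Starting from such a partition, merge two parts whenever their total size is at most $M$. At the end, at most one part has size $M/2$ or less. So the original partition refines one with at most $2u/M+1=O(L)$ parts, each of size at most $M$.

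There are at most $(2u/M+1)^u=e^{o(uL)}$ such coarse partitions. The transform of $\exp(\pm\widetilde\varphi)_U$ is dominated by the sum of $\prod_JQ_J$ over them. Its squared norm is therefore at most $e^{\varepsilon uL/2+o(uL)}$, and (5) and (11) finish the proof. ∎

**Proof of Lemma 3.** For a tuple $I$ of length $u\le N$, let $x=u/K'$. Note that $x\le N/K'\to\alpha/(1+s)<1$. The covariance of $\widetilde\xi_I$ has the eigenvalue $1-x$ with multiplicity $n$, and its other eigenvalues equal one. Consequently,

$$
\log\ell_I(\widetilde\xi_I)=-\frac n2\log(1-x)-\frac x2\chi^2_n+\langle b_I,\widetilde\xi_I-b_I\rangle+\frac12\|b_I\|^2 ,
$$

where $\chi^2_n$ is a chi-squared variable with $n$ degrees of freedom. By (3), $\|b_I\|^2=o(kL)$.

Let $\mathcal E$ be the event that, for all $I$ with $M<u\le N$,

$$
\log\ell_I(\widetilde\xi_I)\le t_u:=-\frac n2\log(1-x)-\frac{nx}2+\varepsilon ML .
$$

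There are at most $2^k$ distinct conditions. By the chi-squared and Gaussian tail bounds, each fails with probability $e^{-\Omega(kL)}$. Hence $\mathbb P(\mathcal E^c)\le e^{-c_1kL}$ for some constant $c_1>0$.

The standardized part of $Z_U$ is $k'^{-u}\sum_I\ell_I\,\mathbb P(\mathcal E\mid\widetilde\xi_I=\cdot)$, a sum of at most $k'^u$ terms. We bound each term.

*Case $u>M$.* Each term is at most $\min\{\ell_I,e^{t_u}\}$, so its squared norm is at most $e^{t_u}$. Since $nx\ge u\mu^2$, (5) and (11) give

$$
[Z]_u^2\le\exp\Big(-uL-\frac n2\log(1-x)+\varepsilon uL+o(uL)\Big).
$$

By convexity,

$$
-\frac n2\log(1-x)\le-\frac{nu}{2N}\log\Big(1-\frac N{K'}\Big)=\Big(\frac R{R_\alpha}+o(1)\Big)uL .
$$

Thus $[Z]_u^2\le e^{-2\varepsilon uL}$. Combining this with Lemma 2 and $u>ck$ proves (9) in this case.

*Case $u\le M$.* Here $\exp(\varphi)_U=Z^\circ_U$. The terms of $Z^\circ_U-Z_U$ are $\ell_I\,\mathbb P(\mathcal E^c\mid\widetilde\xi_I=\cdot)$. Each has squared norm at most

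$$
\mathbb E\big[\ell_I(\widetilde\xi_I)\mathbf 1_{\mathcal E^c}\big]\le\Big(\int\ell_I^3\,d\gamma^u\Big)^{1/2}\mathbb P(\mathcal E^c)^{1/2}.
$$

A Gaussian integral and (8) give

$$
\int\ell_I^3\,d\gamma^u\le\big((1-x)^2(1+2x)\big)^{-n/2}e^{3\|b_I\|^2}\le e^{2nx^2+3u\|B\|^2}\le e^{\varepsilon uL/4+o(uL)} .
$$

By (5) and (11), $[Z-Z^\circ]_u^2\le e^{-c_1kL/2}$. Since $u\le k$, this proves (9) for a small enough $c'$. ∎

### A.2 Theorem 2 and Proposition 1

Let $g_v$ be the density of $\mathcal N(0,vI_n)$, and put $a=K-D$. For $|U|=D$ and a nonempty $W\subseteq U$ of size $w$, define

$$
\mathrm{LR}_{U,W}=\frac{g_a\big(y-\sum_{j\in U}X_j\big)}{g_{a+w}\big(y-\sum_{j\in U\setminus W}X_j\big)} .
$$

**Lemma 4.***(a) If $W\cap S=\emptyset$, then $\mathrm{LR}_{U,W}$ has conditional mean one given $S$, $y$ and the columns outside $W$.*

*(b) Suppose that $\frac n2\log\frac K{K-D}\ge(1+3\delta)D\lambda$ for some $\delta,\lambda>0$. There is $\delta'>0$, depending only on $\delta$, such that*

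$$
\mathbb P\big(\mathrm{LR}_{U,W}<e^{(1+\delta)w\lambda}\mid S\big)\le e^{-\delta'w\lambda}\qquad\text{whenever }U\subseteq S .
$$

**Proof of Theorem 2.** We have $\frac n2\log\frac K{K-D}=(R/R_\alpha+o(1))DL$ and $L\ge(1-\theta)\log p$. So there is $\delta>0$ such that, for all small $\theta$, Lemma 4(b) applies with $\lambda=\log p$. Require also that $\theta<\min\{\delta',\delta/2\}$.

Say that $U$ *passes* if $\mathrm{LR}_{U,W}\ge p^{(1+\delta)|W|}$ for every nonempty $W\subseteq U$. The estimator

$$
f=\binom{k-1}{D-1}^{-1}\sum_{U\ni1,\ |U|=D}\mathbf 1\{U\text{ passes}\} \tag{14}
$$

has column degree at most $D$. Write $f=f_0+f_1$, where $f_0$ collects the sets $U\subseteq S$. Then $0\le f_0\le\beta_1$, and Lemma 4(b) gives

$$
\mathbb E(\beta_1-f_0)^2\le\mathbb E(\beta_1-f_0)\le\rho\sum_{w\ge1}\big(kp^{-\delta'}\big)^w=o(\rho).
$$

To bound $f_1$, fix $S$ and two sets $U,U'$ in its sum. Let $W=U\setminus S$, which is nonempty, and let $W'=U'\setminus(S\cup U)$. Apply Lemma 4(a) and Markov's inequality first to $W'$, if it is nonempty, and then to $W$. This gives

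$$
\mathbb P(U\text{ and }U'\text{ pass}\mid S)\le p^{-(1+\delta)(|W|+|W'|)} .
$$

Once a spurious part of size $t\ge1$ is fixed, the signal part of a set in (14) can be chosen in at most $(2k)^t\binom{k-1}{D-1}$ ways. The spurious part of $U'$ consists of $W'$ and one of the $2^{|W|}$ subsets of $W$. Hence, with $q=8k^2p^{-1-\delta}$,

$$
\mathbb E[f_1^2\mid S]\le\sum_{W\ne\emptyset}q^{|W|}\sum_{W'}q^{|W'|},
$$

where $W$ must contain 1 if $1\notin S$.

Now $pq\to0$. If $1\in S$, which has probability $\rho$, the right side is at most $(e^{pq}-1)e^{pq}=o(1)$. If $1\notin S$, it is at most $qe^{2pq}=o(\rho)$. So $\mathbb Ef_1^2=o(\rho)$, and the theorem follows from (2). ∎

**Proof of Proposition 1.** Choose $\delta>0$ so that Lemma 4(b) applies with $\lambda=L$. Accept $U$ if $\mathrm{LR}_{U,W}\ge e^{(1+\delta)|W|L}$ for all $W\subseteq U$ with $|W|\ge k/\sqrt L$.

There are at most $3^k$ pairs $W\subseteq U\subseteq S$. Some $D$-subset of $S$ is therefore rejected with probability at most $3^ke^{-\delta'k\sqrt L}\to0$.

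By Lemma 4(a) with $W=U\setminus S$, the expected number of accepted sets with at least $k/\sqrt L$ spurious variables is at most

$$
\sum_{w\ge k/\sqrt L}2^k\binom pw e^{-(1+\delta)wL}\le\sum_{w\ge k/\sqrt L}2^k\big(e\sqrt L\,e^{-\delta L}\big)^w\to0 .\qquad∎
$$

**Proof of Lemma 4.** Part (a) is the identity $g_a*g_w=g_{a+w}$.

For (b), the two residuals in $\mathrm{LR}_{U,W}$ are Gaussian. Coordinatewise, they have variances $a$ and $a+w$ and covariance $a$. For $0<t\le1/2$ it follows that

$$
\mathbb E\,\mathrm{LR}_{U,W}^{-t}=\Big(1+\frac wa\Big)^{-tn/2}\Big(1-\frac{t^2w}{a+w}\Big)^{-n/2}\le\exp\Big(-(t-2t^2)\,\frac n2\log\Big(1+\frac wa\Big)\Big),
$$

where we used $w/(a+w)\le\log(1+w/a)$. By concavity,

$$
\frac n2\log\Big(1+\frac wa\Big)\ge\frac wD\cdot\frac n2\log\frac K{K-D}\ge(1+3\delta)w\lambda .
$$

Choose $t$ so that $(1-2t)(1+3\delta)=1+2\delta$. Markov's inequality gives the claim with $\delta'=t\delta$. ∎

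### A.3 Theorem 3

**Proof of part (a).** Write $R=(1-4\varepsilon)R_0$ and use the conditioning of §A.1. Take $d=\lfloor c_0kL\rfloor$ with $c_0<1$, put $N=d+1$, and let $\mathcal E$ be the sure event.

For $u=|U|\le M$, put $Z_U=Z^\circ_U$. For $u>M$, let $Z_U$ be the unique polynomial of degree at most $d$ that satisfies (7) for all $g$ of degree at most $d$. It vanishes when $u>k'$. Lemmas 1 and 2 apply, so the proof of Theorem 1 goes through once we verify (9). Only sizes $M<u\le k'$ need a further estimate.

The vector $\xi_I$ is Gaussian with some mean $m_I$, and $\|m_I\|^2\le u(\mu+\|B\|)^2\le2uL$. Its covariance is the identity minus a positive semidefinite matrix $H$ with $\|H\|\le1$ and $\operatorname{rank}H\le u+n$.

The term of $Z_U$ indexed by $I$ has as its transform the part of degree at most $d$ of

$$
\exp\big(\langle m_I,\zeta\rangle-\langle\zeta,H\zeta\rangle/2\big).
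$$

Replace $\zeta$ by $t\zeta$, with $0<t\le1/2$, and apply (12) in an eigenbasis of $H$. The squared norm of this term is then at most

$$
t^{-2d}\exp\big(t^4(u+n)+2t^2uL\big).
$$

For $u>M$ we have $n=O(uL)$. Choose a constant $t$ so small that the exponent is at most $uL/4$. Then choose $c_0$ so that $t^{-2d}\le e^{ML/4}$. This gives $[Z]_u^2\le e^{-uL/2}$, which together with Lemma 2 proves (9). ∎

**Proof of part (b).** Choose $\alpha<1$ with $R>R_\alpha$, and set $D=\lfloor\alpha k\rfloor$. For $0<t<1$, let $X'=tX+\sqrt{1-t^2}\,G$, where $G$ is an independent copy of $X$. The pair $(X',y/t)$ follows our model with $K$ replaced by $K/t^2$.

Fix $t$ so close to one that Theorem 2 applies to this model. Take its estimator (14), average over $G$, and multiply by $\mathbf 1\{\|y\|^2\le2nK\}$. By Jensen's inequality and the independence of $y$ and $S$, the result still has mean squared error $o(\rho)$.

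For fixed $y$, each summand is the Ornstein–Uhlenbeck average, with correlation $t$, of a function of $X_U$ bounded by one. Truncating its Hermite expansion at degree $d$ changes it by at most $t^d$ in $L^2(\gamma^U)$.

Given $S$ and $y$ with $\|y\|^2\le2nK$, the density of $X_U$ with respect to $\gamma^U$ is

$$
\frac{g_{K-|U\cap S|}\big(y-\sum_{j\in U\cap S}X_j\big)}{g_K(y)}\le\Big(\frac K{K-D}\Big)^{n/2}e^{n}=e^{O(kL)} .
$$

There are at most $p^D=e^{O(kL)}$ summands, because $k\le p^\theta$. The total change in $L^2$ is therefore at most $t^de^{O(kL)}$. This is $o(\sqrt\rho)$ when $d\ge C_0kL$ for a large enough constant $C_0$. ∎
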